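\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\bbS{\mathbb S}
\newcommand\cR{\mathcal R}
\newcommand\sA{\mathsf A}
\newcommand\bk{\mathbf k}
\newcommand\dl{\mathrm{dl}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\coker{\operatorname{coker}}

\begin{document}
\title[Integral delocalized cohomology]
{Equivariant K-theory and integral delocalized cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

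\begin{abstract}
Dimakis and Melrose identified the equivariant K-theory of a compact Lie
group action, tensored with $\R,$ with delocalized equivariant
cohomology. We construct an integral form of the latter theory, computed by
cochains on the orbit space with values in the representation rings of the
isotropy groups, and an integral Chern character. If the orbit space has
dimension at most $2m+1,$ the kernel and cokernel are annihilated by the
Todd number $\prod_pp^{\lfloor m/(p-1)\rfloor},$ whatever the group. So the
Atiyah-Hirzebruch isomorphism holds once $(m+1)!$ is inverted. Both the
constant and this condition on the coefficients are shown to be optimal
among all theories computed by cochain complexes. The obstruction comes
from non-Abelian $p$-subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The delocalized equivariant cohomology of Baum, Brylinski and MacPherson
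\cite{BBM} was extended to non-Abelian actions by Dimakis and Melrose
\cite{DM}. Their main theorem is that, for a smooth action of a compact Lie
group $G$ on a compact manifold $X,$ the Chern character is an isomorphism
\begin{equation}
K^*_G(X)\otimes\R\longrightarrow H^*_{G,\dl}(X).
\label{real}\end{equation}
Here we determine how much of this holds over the integers. The answer
involves the Todd numbers
\begin{equation}
T_k=\prod_{p\text{ prime}}p^{\lfloor k/(p-1)\rfloor}=1,\ 2,\ 12,\ 24,\
720,\dots,\qquad k\ge0.
\label{todd}\end{equation}
We construct an integral form of the right side of \eqref{real} and a
natural ring homomorphism $\Ch:K^*_G(X)\to H^*_{G,\dl}(X;\Z)$ for which
\begin{equation}
\dim X/G\le 2m+1\ \Longrightarrow\ T_m\cdot\ker\Ch=0,\quad
T_m\cdot\coker\Ch=0.
\label{bound}\end{equation}
This is Theorem~\ref{main}. In particular $\R$ may be replaced in
\eqref{real} by $\Z[1/(m+1)!].$ Nothing depending on the isotropy groups
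needs to be inverted, so the torsion in $K_G^*(X)$ is recovered at every
prime $p>m+1.$

The form of the construction can be seen from the elementary cases. For a
free action $K_G(X)$ is the K-theory of $Y=X/G.$ Adams \cite{Adams} showed
that the numbers $T_k$ clear the denominators of the Chern character in a
way which is stable under suspension. This suggests the coefficient ring
\begin{equation}
\sA=\bigoplus_{k\ge0}\Z\,\frac{t^k}{T_k}\subset\Q[t],\qquad \deg t=2;
\label{lattice}\end{equation}
it is a ring because $T_kT_l$ divides $T_{k+l}.$ For a trivial action of a
group $H$ the coefficients are simply tensored with the representation ring
$\cR(H).$

When there is one isotropy type, equivariant bundles reduce to twisted
bundles over finite covers $Y(\pi)$ of $Y.$ The twisting classes
$\alpha(\pi)\in H^3(Y(\pi);\Z)$ are torsion, so they disappear from the
real theory. They do enter the third differential of Segal's spectral
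sequence \cite{GU}, and an integral theory has to retain them.

For a general action the strata are joined by the augmented pull-back maps
of \cite{DM}. These multiply by the Chern character of a bundle of
branching multiplicities and then sum over the sheets of a cover. They must
compose coherently, which over $\R$ is arranged by choosing connections. As
an integral substitute we refine Adams' character to a map of commutative
ring spectra $ku\to A,$ where $A$ is also a differential graded ring, with
homology exactly $\sA.$ This is Proposition~\ref{coefficients}. The
denominators \eqref{todd} appear there because $p$ has valuation $p-1$ in
the $p$th cyclotomic field.

The bound \eqref{bound} is not a feature of our particular construction.
Theorem~\ref{sharp} shows that for $G=\mathrm U(m+1)$ no natural character
compatible with coboundaries, to any theory computed by cochain complexes,
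has kernel annihilated by a smaller number. It also shows that, for a
subring $\Lambda\subset\C,$ an Atiyah-Hirzebruch isomorphism over $\Lambda$
exists for all groups and all orbit spaces of dimension at most $d$ if and
only if
\begin{equation}
(\lfloor d/2\rfloor+1)!\ \text{ is invertible in }\Lambda.
\label{threshold}\end{equation}
For the trivial group the Newton classes $k!\operatorname{ch}_k$ give a
natural isomorphism on $K^0$ as soon as $\lfloor d/2\rfloor!$ is inverted,
cf.\ \cite{Thomas}. So the condition \eqref{threshold} is a genuinely
equivariant one.

Other cohomological descriptions for compact Lie groups, such as those of
Block and Getzler \cite{BG} and of Freed, Hopkins and Teleman \cite{FHT},
have complex coefficients. For proper actions of discrete groups there is
the rational character of L\"uck and Oliver \cite{LO}, and a refinement by
L\"uck \cite{Lueck} in which the orders of the finite subgroups are
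inverted. Non-equivariantly, Arlettaz \cite{Arlettaz} and Mathew
\cite{Mathew} bounded the kernel and cokernel of the stable Hurewicz map.
Mathew's bounds have the same growth as $T_m$ at each prime, with a bounded
error in the exponent, and he too uses lens spaces for the lower bound. The
failure of characteristic classes to commute with direct images under
coverings, which underlies \S\ref{Opt}, was studied by Fulton and
MacPherson \cite{FM}. The ring $A$ is built from the Tate construction on
$ku.$ That this construction is linear over the integers follows from
results of Nikolaus and Devalapurkar, see \cite[\S0.1]{DR}. We prove the
form we need using the Hopkins-Mahowald theorem over a spherical group
ring, in the manner of \cite{KN} and \cite{Mao}.

Two limitations should be noted. Our theory is shown to have the same
description as that of \cite{DM} on strata and for the maps between them,
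but the global identification over $\R$ is made through \eqref{real} and
not by a map of complexes. Also, $T_m$ is the optimal constant uniformly in
$G.$ For an individual group we determine the $p$-part of the optimal
constant except when $p-1$ divides $m$ and all finite $p$-subgroups are
Abelian, and in that case a factor of $p$ remains undecided.

\section{Cochain theories}\label{Coch}

Throughout, $G$ is a compact Lie group and $(X,X')$ is a finite $G$-CW
pair. By its \emph{dimension} we mean $\dim X/G,$ the largest $s$ for which
there is a cell $G/H\times D^s.$ Compact smooth $G$-manifolds are included
by Illman's theorem \cite{Illman}, after rounding any corners. We use the
language of \cite{HA}. Limits, colimits and tensor products of spectra are
derived, and `commutative' means $E_\infty.$ Modules and algebras over
$H\Z$ are identified with chain complexes and differential graded rings
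\cite{Shipley}.

A contravariant functor $F,$ from the topological category of $G$-orbits to
spectra, extends to $G$-spaces by $F(X)=\lim_{O\to X}F(O).$ The extension
takes homotopy colimits to limits. It defines the cohomology theory
\[
F^n(X,X')=\pi_{-n}\operatorname{fib}\big(F(X)\to F(X')\big).
\]
A cell $G/H\times D^s$ contributes $\pi_{s-n}F(G/H)$ in degree $n.$ So for
pairs of dimension at most $d$
\begin{equation}
\pi_iF(O)=0\text{ for all }O\text{ and }-n\le i\le d-n\ \Longrightarrow\
F^n(X,X')=0.
\label{vanish}\end{equation}

\begin{definition}
A \emph{cochain theory} is such a functor with values in chain complexes of
Abelian groups.
\end{definition}

Bredon and Borel cohomology are examples. So is any functor from
$G$-complexes to chain complexes which is homotopy invariant, additive and
has the Mayer-Vietoris property.

K-theory arises from a functor to spectra. Let $ku$ be connective K-theory,
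with $\pi_*ku=\Z[t]$ where $t$ is the Bott element. Let $\bk(O)$ be the
group completion of the topological groupoid of equivariant complex vector
bundles over the orbit $O.$ Tensor product makes it a commutative
$ku$-algebra \cite{GGN}. If $H'$ is the set of classes of irreducible
representations of $H,$ Schur's lemma gives an equivalence of $ku$-modules
\begin{equation}
\bk(G/H)\simeq\bigoplus_{\pi\in H'}ku.
\label{free}\end{equation}
We use the standard identification
\begin{equation}
\bk^n(X,X')=K_G^n(X,X'),\qquad n\le1.
\label{connective}\end{equation}
To recall its proof, restriction of bundles to orbits gives a natural ring
homomorphism $K_G^0(X)\to\bk^0(X).$ This is bijective for $X=G/H\times S^s$
and hence, by induction over cells, in general. So $\bk[t^{-1}]$ represents
the periodic theory of \cite{Segal}. The cofibre of $\bk\to\bk[t^{-1}]$ has
homotopy only in degrees at most $-2,$ and \eqref{connective} follows from
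\eqref{vanish}.

\section{Coefficients}\label{Coeff}

The Hopkins-Mahowald theorem states that the $E_2$-ring obtained from the
$p$-local sphere $\bbS_{(p)}$ by freely adjoining a null-homotopy of $p$ is
$H\mathbb F_p;$ see \cite{MNN} or \cite{AB}.

\begin{proposition}\label{coefficients}
There is a commutative $ku$-algebra $A,$ with $\pi_*A=\sA$ as a graded
$\Z[t]$-algebra, which receives a map of $E_2$-rings $H\Z\to A.$
\end{proposition}

\begin{proof}
We first construct the $p$-adic part. Let $Q=\Z/p$ and
$W=\operatorname{Aut}(Q),$ a group of order $p-1.$ Then $W$ acts on the
commutative $ku$-algebra $ku^{BQ}$ of maps from $BQ_+$ to $ku.$ Let $L$ be
the standard line bundle on $BQ$ and $x\in\pi_{-2}ku^{BQ}$ its Euler class,
normalized by $tx=L-1.$ The Gysin sequence gives
\[
\pi_*ku^{BQ}=\Z[t][[x]]\big/\big(x\,\Phi(1+tx)\big),\qquad
\Phi(q)=1+q+\dots+q^{p-1}.
\]
For $a\in W$ the Euler class of $L^a$ is a multiple of $x,$ and conversely
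by symmetry. So $W$ acts on $ku^{BQ}[x^{-1}],$ which is the Tate
construction. Let $B$ be its connective cover. The odd homotopy of $B$
vanishes and
\[
\pi_0B=\Z[[tx]]/\Phi(1+tx)=\Z_p[\zeta],
\]
where $\zeta,$ the image of $L,$ is a primitive $p$th root of unity. Since
$t=(\zeta-1)x^{-1},$
\[
\pi_{2k}B=\Z_p[\zeta]\,x^{-k}=(\zeta-1)^{-k}\Z_p[\zeta]\,t^k,\qquad k\ge0.
\]
The group $W$ fixes $t$ and acts on $\Z_p[\zeta]$ as the Galois group. Set
$A_p=B^{hW}.$ The order of $W$ is invertible in $\pi_*B,$ so
$\pi_*A_p=(\pi_*B)^W.$ As $p$ is a unit multiple of $(\zeta-1)^{p-1},$
\begin{equation}
\pi_{2k}A_p=\big(\Q_p\cap(\zeta-1)^{-k}\Z_p[\zeta]\big)\,t^k
=\Z_p\,t^k/T_k.
\label{local}\end{equation}

Next we construct an $E_2$-map $H\Z\to A_p.$ Let $M$ be the free Abelian
group with basis $q_a,$ $a\in W,$ permuted by $W,$ and let
$P=\bbS_{(p)}[M]$ be its spherical group ring. Line bundles under tensor
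product give an infinite loop map $K(\Z,2)\to\mathrm{GL}_1(ku),$ and hence
a $W$-equivariant infinite loop map
\[
\Map(BQ,K(\Z,2))\longrightarrow\mathrm{GL}_1(ku^{BQ}).
\]
The source is a topological Abelian group with $W$-action, and $M$ is a
free $\Z[W]$-module of rank one. So there is an equivariant homomorphism
from $M$ to the source taking $q_a$ to a classifying map of $L^a.$ Since
$B$ is $p$-local and $P$ is connective, this gives an equivariant map of
commutative rings
\[
P\longrightarrow B,\qquad q_a\longmapsto\zeta^a.
\]

The element $\varphi=1+\sum_aq_a$ lies in $(\pi_0P)^W=\pi_0(P^{hW})$ and
maps to zero in $(\pi_0B)^W=\pi_0(B^{hW}).$ Let $U$ be the $E_2$-algebra,
in $P$-modules with compatible $W$-action, obtained from $P$ by freely
adjoining a null-homotopy of $\varphi.$ By its universal property there is
an equivariant map $U\to B$ of $E_2$-algebras over $P.$

Forgetting the action and changing the base both preserve this free
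construction. The augmentation $P\to\bbS_{(p)}$ sends $\varphi$ to $p,$ so
the Hopkins-Mahowald theorem gives
\[
U\otimes_P\bbS_{(p)}\simeq H\mathbb F_p.
\]
As a $P$-module, $\bbS_{(p)}$ is the Koszul complex on the elements
$q_a-1.$ Hence the Koszul complex of $U$ on the elements $(q_a-1)^n$ is a
finite extension of copies of $H\mathbb F_p.$ Its homotopy is therefore a
finite $p$-group concentrated in degree zero. The limit over $n$ is the
completion $\widehat U$ of $U$ at the augmentation ideal. It too has
homotopy only in degree zero, where it is a pro-$p$ group.

Completion is a symmetric monoidal localization \cite[\S7.3]{SAG} and the
ideal is $W$-invariant, so $\widehat U$ is an $E_2$-ring with $W$-action.
The ring $B$ is already complete, since its homotopy groups are finitely
generated over $\Z_p[\zeta]$ and the ideal maps into $(\zeta-1).$ So
$U\to B$ factors equivariantly through $\widehat U,$ giving an $E_2$-map
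\[
\widehat U^{hW}\longrightarrow B^{hW}=A_p.
\]
The source has homotopy only in degree zero. It is thus an ordinary
commutative ring, and receives an $E_2$-map from $H\Z.$

Finally we assemble the primes by a pull-back of commutative $ku$-algebras,
\[
A=\Big(\prod_pA_p\Big)\times_{(\prod_pA_p)_{\Q}}ku_{\Q}.
\]
By \eqref{local} the product has homotopy $\widehat\Z\,t^k/T_k$ in degree
$2k.$ The map $\widehat\Z\oplus\Q\to\widehat\Z\otimes\Q$ is onto with
kernel $\Z,$ so $\pi_*A=\sA.$ The space of $E_2$-maps from $H\Z$ to a
rational $E_2$-ring is contractible, because $H\Z\otimes\Q$ is initial
among such rings. So the maps $H\Z\to A_p$ lift to $A.$
\end{proof}

The $E_2$-map makes $A$-modules into chain complexes and $A$-algebras into
differential graded rings. A complex of Abelian groups with free homology
is equivalent to that homology, and maps out of it are determined up to
homotopy by their effect on homology. Applied to $A$ and its product, this
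gives for any finite complex $Y$
\begin{equation}
A^n(Y)=\bigoplus_{k\ge0}H^{n+2k}(Y;\Z)\,t^k/T_k
\label{ordinary}\end{equation}
with the cup product. We write $\Ch$ for maps induced by the unit
$ku\to A.$ Rationally this unit is the usual Chern character, since a map
of rational spectra is determined by its effect on homotopy. Projective
spaces have torsion-free cohomology, so for any line bundle
\begin{equation}
\Ch(L)=\sum_{k\ge0}\frac{t^k}{k!}\,c_1(L)^k
\label{line}\end{equation}
holds integrally. Here $t^k/k!\in\sA,$ because $k!$ divides $T_k.$

\section{Single isotropy type}\label{Single}

Over an orbit, an equivariant bundle amounts to a list of multiplicity
spaces, one for each irreducible representation of the isotropy group. The
integral theory is obtained by applying the character just constructed to
these multiplicities.

\begin{definition}
Let $D$ be the cochain theory $D(O)=A\otimes_{ku}\bk(O).$ \emph{Integral
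delocalized cohomology} is
\[
H^n_{G,\dl}(X,X';\Z)=D^n(X,X'),\qquad n=0,1.
\]
For a subring $\Lambda\subset\C$ the groups with coefficients in $\Lambda$
are the tensor products of these with $\Lambda.$ The \emph{Chern character}
$\Ch:K^n_G\to H^n_{G,\dl}(\,\cdot\,;\Z)$ is induced by $\bk\to D,$ using
\eqref{connective}.
\end{definition}

By \eqref{free} the complex $D(G/H)$ has homology $\cR(H)\otimes\sA.$ The
theory $D$ is multiplicative but not periodic. We make $D^0\oplus D^1$ a
$\Z/2$-graded ring by following the product of two odd classes with
$t:D^2\to D^0.$ Then $\Ch$ is a natural homomorphism of $\cR(G)$-algebras,
and it commutes with the coboundary from degree $0$ to degree $1.$

Suppose now that all isotropy groups of $X$ are conjugate to $H,$ with
normalizer $N,$ and let $X_y$ be the orbit over $y\in Y=X/G.$ The classes
of irreducible equivariant bundles over the $X_y$ form a covering space
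\[
\widehat Y=(X^H\times H')/N=\coprod_{\pi\in H'/N}Y(\pi)\longrightarrow Y
\]
in which each $Y(\pi)$ has finitely many sheets. The irreducible bundles in
a given class form a torsor over the groupoid of complex lines. These
torsors make up a gerbe over $Y(\pi),$ the lifting gerbe of \cite{DM}. The
multiplicity spaces $\Hom_G(\pi,V|_{X_y})$ of an equivariant bundle $V$
form a bundle twisted by its class $\alpha(\pi)\in H^3(Y(\pi);\Z).$

Lines act on $ku$ by tensor product, and so on $A.$ The gerbe therefore
determines a local system $A_{\alpha(\pi)}$ of free $A$-modules of rank
one. In particular this is a local system of chain complexes with homology
$\sA.$

\begin{proposition}\label{single}
For an action with one isotropy type
\[
D^*(X)=\bigoplus_{\pi\in H'/N}H^*\big(Y(\pi);A_{\alpha(\pi)}\big).
\]
The Chern character of an equivariant bundle is the sum of the characters
of its twisted multiplicity bundles.
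\end{proposition}

\begin{proof}
The space $X$ is the homotopy colimit over $Y$ of the orbits $X_y.$ So
$D(X)$ is the complex of derived sections of the local system
$y\mapsto D(X_y).$ The isotypic decomposition of bundles is canonical, and
it splits $\bk(X_y)$ into summands labelled by the fibre of $\widehat Y.$
Tensoring vector spaces with irreducible bundles identifies each summand
with the rank one $ku$-module associated to the corresponding torsor. Now
tensor with $A$ and take sections. This commutes with the sum over $H'/N$
because $Y$ is a finite complex.
\end{proof}

After tensoring with $\R$ the torsion classes $\alpha(\pi)$ can be
trivialized. What remains is the cohomology of $Y$ with coefficients in the
flat bundle of real representation rings, which is the definition in
\cite{DM} for this case.

\section{Equivariant fibrations}\label{Fib}

Let $\phi:X_0\to X_1$ be an equivariant fibration, or any equivariant map,
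between spaces which each have one isotropy type. Let $r_0$ and $r_1$ be
the projections of $\widehat Y_0\times_{Y_1}\widehat Y_1$ to its factors. A
point of this space is a pair $(\pi,\sigma)$ of classes of irreducible
bundles, over an orbit of $X_0$ and over its image. The branching spaces
$\Hom_G(\pi,\phi^*\sigma)$ form a bundle $\tau$ twisted by
$r_0^*\alpha_0-r_1^*\alpha_1.$ For each $\sigma$ it vanishes for all but
finitely many $\pi.$

\begin{proposition}\label{pullback}
In terms of Proposition~\ref{single}, the pull-back
$D^*(X_1)\to D^*(X_0)$ is
\begin{equation}
v\longmapsto(r_0)_*\big(\Ch(\tau)\cdot r_1^*v\big),
\label{augmented}\end{equation}
where $(r_0)_*$ is summation over the sheets of the covering $r_0.$
\end{proposition}

\begin{proof}
For a bundle $V$ over an orbit of $X_1,$ composition gives an isomorphism
\[
\bigoplus_\sigma\Hom_G(\pi,\phi^*\sigma)\otimes\Hom_G(\sigma,V)
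\longrightarrow\Hom_G(\pi,\phi^*V),
\]
natural in all the data. So in the splitting of $\bk,$ the map $\phi^*$ has
as its matrix entries the multiplications by the fibres of $\tau.$ After
tensoring with $A$ these become multiplications by $\Ch(\tau).$ Restriction
from $A$-modules to chain complexes preserves direct sums, so the sum over
$\sigma$ becomes the ordinary sum of cochains.
\end{proof}

Thus \eqref{augmented} is the augmented pull-back of \cite{DM} with
integral cochains in place of forms. Since $D$ is a functor, these maps
compose coherently.

For example, let $G$ be the circle or $\Z/p,$ acting semi-freely on a
closed manifold $X.$ Let $Y$ be the quotient of the complement of an open
tubular neighbourhood of $X^G,$ with boundary fibration
$\phi:\partial Y\to X^G.$ There is a long exact sequence
\[
\cdots\to D^n(X)\to\big(A^n(X^G)\otimes\cR(G)\big)\oplus A^n(Y)\to
A^n(\partial Y)\to\cdots
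\]
whose other terms are the ordinary cohomology groups \eqref{ordinary}. If
$z$ is the standard character and $c\in H^2(\partial Y;\Z)$ is the Chern
class of the associated line bundle, then $v\otimes z^i$ maps to
$e^{itc}\phi^*v.$ For $G=\Z/p$ the class $c$ vanishes over $\R.$ By
Theorem~\ref{main} below, the integral sequence computes
$K^*_G(X)\otimes\Z_{(p)}$ whenever $\dim X\le2p-3.$

\section{Reduced model}\label{Mod}

For a general action the theory is computed on the quotient by a complex of
finite length. Let
\[
C^s=\bigoplus_e\cR(H_e),
\]
the sum being over the cells $G/H_e\times D^s$ of $X.$ These are the
cellular cochains of $X/G$ with values in the representation rings. Let
$\delta:C^s\to C^{s+1}$ be the Bredon coboundary, defined by restriction of
representations. Give $C^s\,t^k/T_k$ the cohomological degree $s-2k.$

\begin{proposition}\label{model}
The complex $D(X)$ is equivalent to $C^*\otimes\sA$ with a differential
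\begin{equation}
\delta+\delta_3+\delta_5+\cdots,\qquad
\delta_{2j+1}:C^s\,\frac{t^k}{T_k}\longrightarrow
C^{s+2j+1}\,\frac{t^{k+j}}{T_{k+j}}.
\label{twisted}\end{equation}
\end{proposition}

\begin{proof}
Let $X_s$ be the $s$-skeleton. The relative complex $D(X_s,X_{s-1})$ has
free homology $C^s\otimes\sA,$ so it is equivalent to this group with zero
differential. Suppose that $D(X_{s-1})$ has been given the stated form. It
is then a complex of free groups, so the connecting map to the shift of
$D(X_s,X_{s-1})$ is represented by a chain map. The mapping fibre of that
chain map is a model for $D(X_s).$ The new components of the differential
raise the dimension of cells, and counting degrees shows that they have the
form \eqref{twisted}. The component which raises dimension by one is the
first differential of the skeletal spectral sequence, that is, $\delta.$
\end{proof}

The twistings and Chern character factors of Propositions~\ref{single} and
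\ref{pullback} are recorded by the higher terms in \eqref{twisted}.

\section{Atiyah-Hirzebruch isomorphism}\label{AHI}

Fix $m\ge0.$ For a $ku$-module $N$ write $N_\le$ for its Postnikov
truncation to degrees at most $2m+1.$ Let $E$ be the cofibre of $ku\to A.$

\begin{lemma}\label{null}
The truncation map $E\to E_\le,$ multiplied by $T_m,$ is null-homotopic as
a map of $ku$-modules.
\end{lemma}

\begin{proof}
The module $\pi_*E=\sA/\Z[t]$ is even, and cyclic of order $T_k$ in degree
$2k.$ Multiplication by $t$ is injective on it. Choose a surjection onto it
from a free graded $\Z[t]$-module $M_0,$ with generators in non-negative
even degrees, and let $M_1$ be the kernel. The injectivity of $t$ on
$\pi_*E$ implies that $M_1/tM_1$ injects into $M_0/tM_0,$ so it is a free
Abelian group. Since $M_1$ is bounded below and has no $t$-torsion, a
homogeneous basis lifts to a basis of $M_1$ over $\Z[t].$

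It follows that $E$ is the cofibre of a map between free $ku$-modules on
even generators. A map from $E$ to a $ku$-module with no odd homotopy is
therefore determined by its effect on homotopy groups. The module $E_\le$
has no odd homotopy, and $T_m$ annihilates $\pi_*E_\le$ because $T_k$
divides $T_m$ for $k\le m.$
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any compact Lie group and $(X,X')$ a finite $G$-CW pair with
$\dim X/G\le2m+1.$ The kernel and cokernel of
\[
\Ch:K^n_G(X,X')\longrightarrow H^n_{G,\dl}(X,X';\Z),\qquad n=0,1,
\]
are annihilated by $T_m.$ Consequently, for any subring $\Lambda\subset\C$
in which $(m+1)!$ is invertible, there is a natural isomorphism of
$\Z/2$-graded $\cR(G)$-algebras
\[
\Ch:K^*_G(X)\otimes\Lambda\longrightarrow H^*_{G,\dl}(X;\Lambda).
\]
\end{theorem}

\begin{proof}
For a $ku$-module $N$ let $h^n(N)$ be the cohomology of $(X,X')$ in the
theory $O\mapsto N\otimes_{ku}\bk(O).$ By \eqref{free} this theory has
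coefficient groups $\pi_*N\otimes\cR(H).$ The fibre of $N\to N_\le$ has
homotopy only in degrees at least $2m+2.$ So \eqref{vanish} shows that
\begin{equation}
h^n(N)\longrightarrow h^n(N_\le)\ \text{ is injective for }n\ge0.
\label{inject}\end{equation}
The homotopy groups of $ku,$ $A$ and $E$ form short exact sequences, so
$ku_\le\to A_\le\to E_\le$ is again a cofibre sequence. For $n=0,1$ we
obtain a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
h^{n-1}(E)&\xrightarrow{\ \partial\ }&h^n(ku)&\xrightarrow{\ \Ch\ }&h^n(A)
&\longrightarrow&h^n(E)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
h^{n-1}(E_\le)&\xrightarrow{\ \partial\ }&h^n(ku_\le)&\longrightarrow
&h^n(A_\le)&\longrightarrow&h^n(E_\le).
\end{array}
\]
By Lemma~\ref{null}, $T_m$ times each outer vertical map is zero. The right
vertical map is injective by \eqref{inject}, so $T_m$ annihilates $h^n(E)$
and hence the cokernel of $\Ch.$ An element of the kernel has the form
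$\partial y.$ The image of $T_m\partial y$ in $h^n(ku_\le)$ is zero, by the
left square, so $T_m\partial y=0$ by \eqref{inject}.

The primes dividing $T_m$ are those at most $m+1,$ and $\Lambda$ is flat
over $\Z.$ This gives the last statement.
\end{proof}

In particular $K_G^*(X)\otimes\Lambda$ is the cohomology, in degrees $0$
and $1,$ of the complex \eqref{twisted} tensored with $\Lambda.$ For a
compact manifold, combining the case $\Lambda=\R$ with \eqref{real}
identifies $H^*_{G,\dl}(X;\Z)\otimes\R$ with the group of \cite{DM}, and
their character factors through ours.

\section{Optimality}\label{Opt}

Fix a prime $p$ and set $j=\lfloor m/(p-1)\rfloor,$ so that $p^j$ is the
$p$-part of $T_m.$ Let $Q=\Z/p$ act by scalars on
$S^{2m+1}\subset\C^{m+1}.$ Let $S$ be the $2m$-skeleton of the standard
free cell decomposition, and $Y=S/Q.$ If $q$ is the class of the standard
line bundle then \cite[\S2.7]{Atiyah}
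\[
K^0(Y)=K^0(S^{2m+1}/Q)=\Z[q]\big/\big(q^p-1,\ (q-1)^{m+1}\big).
\]
The first equality holds because the remaining cell has odd dimension and
$\widetilde K^0(Y)$ is a finite $p$-group. Let $\rho=\Phi(q)$ be the class
of the regular representation. It generates the ideal $\Z\rho,$ so
\begin{equation}
K^0(Y)/\Z\rho=\Z[\zeta]/(\zeta-1)^{m+1},\quad\text{in which }1\text{ has
order }p^{j+1}.
\label{order}\end{equation}
In particular the order of $\rho-p$ in $K^0(Y)$ is a power of $p$ and is at
least $p^j.$

\begin{proposition}\label{exact}
For every $G$ and $d,$ the least positive integer which annihilates the
kernel of $\Ch$ on all complexes of dimension at most $d$ is
$T_{\lfloor d/2\rfloor}.$
\end{proposition}

\begin{proof}
Take $m=\lfloor d/2\rfloor$ and $X=G\times Y.$ By Theorem~\ref{main} it
suffices to show, for each $p,$ that $\Ch(\rho-p)=0.$ Let $c=c_1(q),$ so
$pc=0.$ By \eqref{line}
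\[
\Ch(\rho-p)=\sum_{k\ge1}\Big(\sum_{i=0}^{p-1}i^k\Big)\frac{t^k}{k!}\,c^k.
\]
If $p-1$ does not divide $k,$ the inner sum is divisible by $p.$ If it
does, then $t^k/k!\in p\sA,$ since the $p$-adic valuation of $k!$ is less
than $k/(p-1).$ So every term vanishes.
\end{proof}

It remains to see that no other choice of theory or character does better.

\begin{theorem}\label{sharp}
Suppose that $G$ has a non-Abelian finite $p$-subgroup, and let $F$ be any
cochain theory for $G.$
\begin{enumerate}
\item Let $\kappa:K^n_G\to F^n,$ $n=0,1,$ be natural homomorphisms on pairs
of dimension at most $2m+1,$ commuting with the coboundary from degree $0$
to degree $1.$ Then for some such pair the kernel of $\kappa$ contains an
element of order $p^{\lfloor m/(p-1)\rfloor}.$
\item If $p$ is not invertible in the subring $\Lambda\subset\C,$ there is
no natural isomorphism of groups $K^0_G(X)\otimes\Lambda\cong F^0(X)$ on
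complexes of dimension at most $2p-2.$ Nor is there one on closed
$G$-manifolds with orbit space of dimension $2p-1.$
\end{enumerate}
\end{theorem}

\begin{proof}
Only one property of cochain theories is needed. Suppose that $Q$ acts on a
$G$-complex $\widetilde X,$ commuting with $G$ and freely on
$\widetilde X/G.$ Let $f:\widetilde X\to X=\widetilde X/Q$ be the quotient
map. On each fixed set $f$ is a principal $Q$-bundle, so
$F(X)=F(\widetilde X)^{hQ}.$ Thus $F^*(X)$ is the cohomology of the group
$Q$ with coefficients in a complex of $\Z[Q]$-modules. Corestriction gives
a map $\tr:F^0(\widetilde X)\to F^0(X),$ natural for $G\times Q$-maps, with
\begin{equation}
\tr\circ f^*=p,\qquad f^*\circ\tr=\sum_{\sigma\in Q}\sigma^*.
\label{transfer}\end{equation}

Let $\Gamma\subset G$ be a non-Abelian $p$-subgroup of least order, and
choose non-commuting elements $a_1,a_2\in\Gamma.$ They lie in maximal
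subgroups $H_1$ and $H_2$ of $\Gamma.$ These are normal of index $p,$
Abelian by minimality, and therefore distinct. So $\Gamma=H_1H_2,$ and
$Z=H_1\cap H_2$ is central and contains $[a_1,a_2].$ Identify
$\Gamma/H_1=H_2/Z$ with $Q.$ Choose a character $u$ of $Z$ which is
non-trivial on $[a_1,a_2],$ and extend it to characters $u_1$ of $H_1$ and
$u_2$ of $H_2.$ There are $p$ extensions of $u$ to $H_1,$ and none is fixed
under conjugation by $a_2.$ So $Q$ permutes them simply transitively.

Let $S_0\subset S_1,$ where each is either $S$ or $S^{2m+1}.$ Consider the
commutative square of $G$-spaces
\[
\begin{array}{ccc}
\widetilde X_0=G/Z\times S_0&\xrightarrow{\ \widetilde\phi\ }
&\widetilde X_1=G/H_1\times S_1\\[2pt]
{\scriptstyle f}\big\downarrow&&\big\downarrow{\scriptstyle f}\\[2pt]
X_0=G\times_{H_2}S_0&\xrightarrow{\ \phi\ }&X_1=G\times_\Gamma S_1.
\end{array}
\]
The vertical maps are quotients by $Q,$ and $\widetilde\phi$ is
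$Q$-equivariant. The four K-groups are $K_Z(S_0),$ $K_{H_1}(S_1),$
$K_{H_2}(S_0)$ and $K_\Gamma(S_1),$ and the induced maps are restrictions.
Regard $u_1$ as a class on $\widetilde X_1$ and $u_2$ as a class on $X_0.$
Then $\widetilde\phi^*u_1=f^*u_2.$ By \eqref{transfer}, any natural
homomorphism $\kappa$ on $K_G^0$ therefore satisfies
\begin{equation}
\phi^*\big(\tr\kappa(u_1)\big)=p\,\kappa(u_2).
\label{key}\end{equation}

The central subgroup $Z$ acts trivially on $S_0$ and $S_1.$ So the four
K-groups split, compatibly, according to the character by which $Z$ acts on
the fibres of a bundle. The $u$-part of $K^0_{H_2}(S_0)$ is
$u_2\cdot K^0(S_0/Q)\cong K^0(Y).$ A $\Gamma$-bundle over $S_1$ on which
$Z$ acts by $u$ splits under $H_1$ into $p$ isotypic subbundles, permuted
simply transitively by $Q.$ It is thus induced from the subbundle of type
$u_1.$ So the $u$-part of $K^0_\Gamma(S_1)$ is isomorphic to $K^0(S_1),$
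and $f^*$ is injective on it. The class $1\in K^0(S_1)$ corresponds to the
representation $V=\Ind_{H_1}^\Gamma u_1,$ for which
\begin{equation}
f^*V=\sum_{\sigma\in Q}\sigma^*u_1,\qquad
\phi^*V=\Ind_Z^{H_2}u=u_2\,\rho.
\label{induced}\end{equation}

For (1), take $S_0=S$ and $S_1=S^{2m+1},$ and let $X$ be the mapping
cylinder of $\phi.$ The pair $(X,X_0)$ has dimension $2m+1.$ Since
$K^0(S^{2m+1})=\Z,$ the $u$-part of the image of $\phi^*$ is
$\Z\,u_2\rho.$ By \eqref{order}, the class
$\partial u_2\in K^1_G(X,X_0)$ has order $p^{j+1}.$ On the other hand
\eqref{key} shows that $p\,\kappa(u_2)$ extends over $X,$ so
\[
\kappa(p\,\partial u_2)=\partial\big(p\,\kappa(u_2)\big)=0.
\]
Thus $p\,\partial u_2$ is an element of order $p^j$ in the kernel.

For (2), take $m=p-1.$ Let $S_0=S_1$ be $S$ for the first assertion, and
$S^{2p-1}$ for the second. Suppose that $\kappa$ is a natural isomorphism
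and set
\[
y=\kappa^{-1}\tr\kappa(u_1)\in K^0_\Gamma(S_1)\otimes\Lambda.
\]
By \eqref{transfer} and \eqref{induced}, $f^*y=f^*V.$ Since $\Lambda$ is
flat, $f^*$ remains injective on the $u$-part, so the $u$-part of $y$ is
$V.$ Hence the $u$-part of $\phi^*y$ is $u_2\rho.$ But $\phi^*y=p\,u_2$ by
\eqref{key}. So $\rho-p$ vanishes in $K^0(Y)\otimes\Lambda.$ Now $j=1,$ so
$\rho-p$ generates a non-trivial cyclic $p$-group in $K^0(Y).$ As $\Lambda$
is flat and $\Lambda/p\Lambda\ne0,$ this is a contradiction.
\end{proof}

The group $\mathrm U(n)$ contains the non-Abelian $p$-group
$(\Z/p)\wr(\Z/p)$ for every prime $p\le n.$ So for $G=\mathrm U(m+1)$ any
integer which annihilates the kernel of a character as in (1) is a multiple
of $T_m.$

\begin{corollary}
For $d\ge0$ and a subring $\Lambda\subset\C$ the following are equivalent.
\begin{enumerate}
\item The integer $(\lfloor d/2\rfloor+1)!$ is invertible in $\Lambda.$
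\item The map $\Ch:K^*_G(X)\otimes\Lambda\to H^*_{G,\dl}(X;\Lambda)$ is an
isomorphism for all compact Lie groups $G$ and all $X$ with
$\dim X/G\le d.$
\item For each compact Lie group $G$ there is a cochain theory $F$ with a
natural isomorphism $K^0_G(X)\otimes\Lambda\cong F^0(X)$ for
$\dim X/G\le d.$
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (1) implies (2), and taking
$F=D\otimes\Lambda$ shows that (2) implies (3). If
$p\le\lfloor d/2\rfloor+1$ then $2p-2\le d.$ So (3), for
$G=\mathrm U(p),$ forces $p$ to be invertible by Theorem~\ref{sharp}.
\end{proof}

Finally, a slightly weaker lower bound holds for every group. Let $m\ge1.$
The reduced chain complex of $Y$ is a sum of shifts of
$\Z\xrightarrow{\,p\,}\Z,$ so $p$ annihilates the reduced cohomology of
$G\times Y$ in any cochain theory. Hence $p(q-1)$ lies in the kernel of any
natural homomorphism $K_G^0\to F^0.$ Since
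$\widetilde K^0(Y)\cong\Z[\zeta]/(\zeta-1)^m$ with $q-1$ corresponding to
$1,$ this element has order $p^{\lfloor(m-1)/(p-1)\rfloor}.$ So for each
$G$ the best constant in dimension $2m+1$ is a multiple of $T_{m-1}$ and a
divisor of $T_m.$ Its $p$-part is that of $T_m$ whenever $p-1$ does not
divide $m,$ and whenever $G$ has a non-Abelian finite $p$-subgroup.

\end{document}
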